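# Ramification at a cusp lowers the level of a twist: a short proof of Brunault's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunault proved that the modular parametrization of an elliptic curve over $\mathbf Q$ is unramified at the cusps if the associated newform has minimal level among its twists. We give a short proof using only the classical theory of modular forms. It shows more: if the conductor is $N$ and the ramification index at some cusp is $e$, then some twist has level dividing $N/e$.

## 1. Introduction

Let $f=\sum_{n\ge1}\lambda(n)q^n$, where $q=e^{2\pi iz}$, be a newform of weight 2 on $\Gamma_0(N)$. All newforms are normalized to have first coefficient 1. For a point $x$ of $X_0(N)$, put
$$e_f(x)=1+\operatorname{ord}_x\omega_f,\qquad \omega_f=2\pi i f(z)\,dz .$$
If $f$ is attached to an elliptic curve $E/\mathbf Q$, then its coefficients are rational. A modular parametrization $\varphi\colon X_0(N)\to E$ pulls back a Néron differential to a nonzero multiple of $\omega_f$, so $e_f(x)$ is the ramification index of $\varphi$ at $x$.

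For a Dirichlet character $\chi$, the *twist* $f\otimes\chi$ is the newform, of some level and character, whose $p$-th coefficient is $\chi(p)\lambda(p)$ for almost all primes $p$.

**Theorem 1** (Brunault [B, Theorem 1.1]). *Let $E/\mathbf Q$ be an elliptic curve of conductor $N$ whose newform $f$ has minimal level among its twists by Dirichlet characters. Then $\omega_f$ vanishes at no cusp of $X_0(N)$. In particular, the modular parametrization of $E$ is unramified at the cusps.*

We prove the following statement, which has no minimality hypothesis.

**Theorem 2.** *Let $f$ be a newform of weight 2 on $\Gamma_0(N)$ with rational coefficients, and let $x$ be a cusp of $X_0(N)$. Then there is a Dirichlet character $\chi$ such that the level $M$ of $f\otimes\chi$ satisfies*
$$e_f(x)\,M \mid N .$$

Theorem 1 follows at once: minimality gives $M\ge N$, so $e_f(x)=1$.

### Previous proofs

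I know of two proofs of Theorem 1. Both use the representation theory of $\mathrm{GL}_2(\mathbf Q_p)$.

Brunault [B] uses a formula of Merel to write the first Fourier coefficient at a cusp as a sum of Gauss sums times pseudo-eigenvalues. He factors this into sums of local epsilon factors and shows that these sums are nonzero. That step uses the description of supercuspidal representations by compact induction, Bushnell's formula for the local constant, and results of Loeffler and Weinstein. Even and odd conductor exponents need separate arguments.

Corbett and Saha [CS] determine the ramification index at every cusp for every $E$, prove that it divides 24, and recover Theorem 1. They express the Fourier coefficients through local Whittaker newforms and apply an identity of Saha derived from the Jacquet–Langlands local functional equation. They then study the conductors of twists of each type of local representation. Restricting to the twist-minimal case shortens their case analysis, but the adelic dictionary and the local functional equation remain.

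### What is new

The contribution of this note is the proof. It uses no adeles, local representations or epsilon factors, and it evaluates no Gauss sum or pseudo-eigenvalue. The divisibility in Theorem 2 can also be extracted, case by case, from [CS, Theorem 1.2]. We do not reprove the finer results of that paper.

The idea is to reverse Brunault's expansion. He writes one translate of $f$ as a sum of twists and must then rule out cancellation. We write one twist as a sum of translates $f(z+a/d)$, *choosing the character so that the leading terms at the cusps $a/d$ do not cancel*. The Fricke involution then gives an eigenform of level $N$ whose expansion starts at $q^e$, where $e=e_f(x)$. Such an eigenform comes from a newform of level dividing $N/e$.

The preliminary ingredients are known. The Atkin–Lehner reduction, the use of Galois conjugacy, and the Fricke transform of a translate appear in [B, §2]. The Galois action on expansions at cusps is described by a theorem of Shimura; see [BN]. Our character sum is a global counterpart of the local Fourier analysis in [CS], and the twisting computation is that of [S, Proposition 3.64]. We prove directly what we need of these ingredients, and use no result from [B], [BN] or [CS].

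## 2. Standard facts

For a real matrix $\alpha=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ of positive determinant, write
$$(F|\alpha)(z)=\det(\alpha)(Cz+D)^{-2}F(\alpha z),$$
so that $(F|\alpha)\,dz=\alpha^*(F\,dz)$. Put
$$u(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad W=\begin{pmatrix}0&-1\\N&0\end{pmatrix}.$$
Let $S_2(N,\varepsilon)$ be the space of cusp forms of weight 2, level $N$ and character $\varepsilon$.

Every cusp of $X_0(N)$ is represented by a reduced fraction $a/d$ with $d\mid N$, and its width is $N/\gcd(d^2,N)$. A reduced fraction with denominator $c$ is equivalent to such a fraction with $d=\gcd(c,N)$ [I, §2.4]. We also use four textbook facts.

**(A) Atkin–Lehner involutions** [AL]. Suppose that $Q\mid N$ and that $r,s$ are integers with $Qs-(N/Q)r=1$. Then $W_Q=\begin{pmatrix}Q&r\\N&Qs\end{pmatrix}$ normalizes $\Gamma_0(N)$, and $f|W_Q=\pm f$ for every newform $f$ on $\Gamma_0(N)$.

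**(B) The Fricke involution** [M, §§4.3, 4.5]. Let $G\in S_2(N,\varepsilon)$. Then $G|W\in S_2(N,\bar\varepsilon)$. If $p\nmid N$ and $T_pG=\mu G$, then $T_p(G|W)=\bar\varepsilon(p)\mu\,(G|W)$.

**(C) The oldform decomposition** [L], [M, §4.6]. Suppose that $0\ne H\in S_2(N,\varepsilon)$ satisfies $T_pH=\mu_pH$ for all primes $p\nmid N$. Then there is a newform $g$ of some level $M\mid N$, with $p$-th coefficient $\mu_p$ for all $p\nmid N$, such that $H$ is a linear combination of the forms $g(tz)$ with $t\mid N/M$.

**(D) Modular functions** [C, §§11–12]. Let $j(z)=J(q)\in\mathbf Z((q))$ be the modular invariant, and let $j_N(z)=j(Nz)$. A modular function on $\Gamma_0(N)$ with rational $q$-expansion lies in $\mathbf Q(j,j_N)=\mathbf Q(j)[j_N]$.

## 3. Proof of Theorem 2

Put $e=e_f(x)$, and represent $x$ by a reduced fraction $a/d$ with $d\mid N$.

### Step 1. We may assume that $d^2\mid N$.

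For a prime $p\mid N$, write $n=v_p(N)$ and $m=v_p(d)$. Let $Q$ be the product of the $p^n$ for which $2m>n$. By (A), we may replace $x$ by
$$W_Q\,x=\frac{Qa+rd}{Na+Qsd}$$
without changing $e$.

If $p\mid Q$, then $p\mid d$ and $p\nmid a$, so the denominator has valuation $n$, while the numerator has valuation at least $m$. If $p\mid N/Q$, then $p\nmid Qs$ and $m\le n/2$, so the denominator has valuation $m$. In both cases the reduced denominator $c$ satisfies $v_p(c)\le\min(m,n-m)$. Hence $\gcd(c,N)^2\mid N$, as required.

From now on $d^2\mid N$. We put $\zeta=e^{2\pi i/d}$ and let $a$ run over representatives of $(\mathbf Z/d\mathbf Z)^\times$. Each cusp $a/d$ has width $w=N/d^2$.

### Step 2. The expansions of $f$ at the cusps $a/d$ all start at $q^e$.

Put $\alpha_a=u(a/d)W$ and $F_a=f|\alpha_a$. Choose $\gamma_a=\begin{pmatrix}a&*\\d&a'\end{pmatrix}\in \mathrm{SL}_2(\mathbf Z)$. Then
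$$\alpha_a z=\frac ad-\frac1{Nz}=\gamma_a\Bigl(wz-\frac{a'}d\Bigr).\tag{1}$$
The standard local parameter at the cusp $a/d$ is $\gamma_a\tau\mapsto e^{2\pi i\tau/w}$. By (1), its value at $\alpha_az$ is a nonzero constant times $q$. Since $\alpha_a^*\omega_f=F_a\,dq/q$, we obtain
$$F_a=\sum_{n\ge1}b_n(a)q^n,\qquad e_f(a/d)=\operatorname{ord}_qF_a .$$

The modular function $\omega_f/dj=f/(qJ'(q))$ has a rational $q$-expansion. By (D), we have $\omega_f=R(j,j_N)\,dj$ for some $R\in\mathbf Q(X)[Y]$. Put $\xi=\zeta^{-a'}$, a primitive $d$-th root of unity. By (1),
$$j(\alpha_az)=J(\xi q^w),\qquad j_N(\alpha_az)=j\Bigl(\frac{Na}{d}-\frac1z\Bigr)=J(q).$$
Therefore
$$F_a=R\bigl(J(\xi q^w),J(q)\bigr)\cdot q\frac{d}{dq}J(\xi q^w)\quad\text{in }\mathbf Q(\zeta)((q)).$$
The right side depends on $a$ only through $\xi$, and the primitive $d$-th roots of unity are conjugate over $\mathbf Q$. So the series $F_a$ are Galois conjugate and have the same order. That order is $e$, because $x$ is one of the cusps $a/d$.

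### Step 3. A twist has level dividing $N/e$.

The function $a\mapsto b_e(a)$ on $(\mathbf Z/d\mathbf Z)^\times$ is nonzero, so its Fourier transform is nonzero. Choose a character $\chi$ modulo $d$, not necessarily primitive, with $\sum_a\chi(a)b_e(a)\ne0$. Put
$$G=\sum_a\chi(a)\,f|u(a/d),\qquad H=G|W=\sum_a\chi(a)F_a .$$
By Step 2 and the choice of $\chi$,
$$\operatorname{ord}_qH=e.\tag{2}$$

The usual twisting computation shows that $G$ is an eigenform of level $N$. Indeed, for $\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma_0(N)$, the matrix
$$u\Bigl(\frac ad\Bigr)\,\gamma\,u\Bigl(-\frac{aD^2}d\Bigr)=\begin{pmatrix}A+aC/d&B-aBCD/d-a^2CD^2/d^2\\ C&D-aCD^2/d\end{pmatrix}$$
lies in $\Gamma_0(N)$, because $d^2\mid C$. Thus $f|u(a/d)\gamma=f|u(aD^2/d)$, and so $G|\gamma=\bar\chi(D)^2G$. Rational translates of $f$ vanish at all cusps, so $G\in S_2(N,\bar\chi^2)$.

The $n$-th coefficient of $G$ is $\kappa(n)\lambda(n)$, where $\kappa(n)=\sum_a\chi(a)\zeta^{an}$. For a prime $p\nmid N$ we have $\kappa(pn)=\bar\chi(p)\kappa(n)$. Hence the $n$-th coefficient of $T_pG$ is
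$$\begin{aligned}\kappa(pn)\lambda(pn)+p\,\bar\chi(p)^2\kappa(n/p)\lambda(n/p)&=\bar\chi(p)\kappa(n)\bigl(\lambda(pn)+p\lambda(n/p)\bigr)\\&=\bar\chi(p)\lambda(p)\cdot\kappa(n)\lambda(n),\end{aligned}$$
where terms involving $n/p$ are omitted if $p\nmid n$. So $T_pG=\bar\chi(p)\lambda(p)G$.

By (B), $H$ lies in $S_2(N,\chi^2)$ and satisfies $T_pH=\chi(p)\lambda(p)H$ for all $p\nmid N$. By (C),
$$H(z)=\sum_{t\mid N/M}c_t\,(f\otimes\chi)(tz),$$
where $M\mid N$ is the level of $f\otimes\chi$. Since $(f\otimes\chi)(tz)=q^t+\cdots$, the order of $H$ is the least $t$ with $c_t\ne0$. By (2), $e$ divides $N/M$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Remarks

**An example of equality.** Let $g$ be the weight 2 newform on $\Gamma_0(24)$. Its twist $f$ by the nontrivial character modulo 4 has level $N=48$. Take $d=4$. Both forms involve only odd powers of $q$, so the trivial character gives $G=0$, and the nontrivial one gives
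$$G=f(z+\tfrac14)-f(z-\tfrac14)=2i\,g(z).$$
Then $H=G|W$ is a nonzero multiple of $g(2z)$. Hence $e_f(1/4)=2=48/24$, in agreement with [B, Table 1].

**The role of rationality.** The rationality of $f$ is used only in Step 2, to show that all the $F_a$ have the same order. Some such hypothesis is necessary: Brunault [B] gives a twist-minimal newform on $\Gamma_0(625)$, with coefficients in $\mathbf Q(\sqrt5)$, whose differential vanishes at $1/25$.

For an arbitrary weight 2 newform on $\Gamma_0(N)$ and $d^2\mid N$, Step 3 applies unchanged with $e=\min_a e_f(a/d)$. In particular, the differential of a twist-minimal newform cannot vanish at all the cusps $a/d$.
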